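\documentclass[a4paper]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}

\newcommand{\Rbb}{\mathbb{R}}
\newcommand{\Cbb}{\mathbb{C}}
\newcommand{\Ebb}{\mathbb{E}}
\newcommand{\Acal}{\mathcal{A}}
\newcommand{\Dcal}{\mathcal{D}}
\newcommand{\Ecal}{\mathcal{E}}
\newcommand{\Ical}{\mathcal{I}}
\newcommand{\Kcal}{\mathcal{K}}
\newcommand{\Vcal}{\mathcal{V}}
\newcommand{\Zcal}{\mathcal{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\UHK}{U_{\mathrm{HK}}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\renewcommand{\phi}{\varphi}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title{\bf The Herman-Kluk Propagator in High Dimension}
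\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine for how many degrees of freedom the Herman-Kluk propagator approximates the Schr\"odinger group. For analytic potentials on $\Rbb^d$ with bounded Hessian, the error in operator norm is $O(\eps d^2)$. For short-range and mean-field interactions it is $O(\eps d)$. The constants do not depend on $d$, and both rates are optimal. The estimates extend to all orders and to Ehrenfest timescales. For potentials which are only smooth, the admissible dimension is exactly $O(\log\eps^{-1})$: beyond it, an exponentially small potential can cause an exponentially large error. The main tool is a dimension-free $L^2$-bound for Fourier Integral Operators with analytic symbols.
\end{abstract}

\section{Introduction}

Consider the semiclassical Schr\"odinger equation
\begin{equation}\label{eq:TDSE}
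i\eps\partial_t\psi=H\psi,\qquad H=-\frac{\eps^2}{2}\Delta+V(x),\qquad x\in\Rbb^d,
\end{equation}
with unitary group $U(t)=e^{-itH/\eps}$. In molecular dynamics $\eps$ is roughly $10^{-2}$ and $d$ is three times the number of nuclei. Semiclassical methods are used there because $d$ is too large for a grid. A justification of these methods should therefore allow $d$ to grow as $\eps\to0$. This is the subject of the present paper.

We use the following objects, where $z=(q,p)\in\Rbb^{2d}$:
\begin{itemize}
\item the flow $\kappa^t(z)=(X,\Xi)$ of $\frac12|\xi|^2+V(x)$ and its action $S=\int_0^t\left(\frac12|\Xi|^2-V(X)\right)ds$,
\item the coherent states $g_z(x)=(\pi\eps)^{-d/4}e^{-|x-q|^2/2\eps+ip\cdot(x-q)/\eps}$ and the measure $d\mu=(2\pi\eps)^{-d}dz$,
\item the matrix $\Zcal_{kj}=(\partial_{q_k}-i\partial_{p_k})(X_j+i\Xi_j)$ and the prefactor $u=\det(\Zcal/2)^{1/2}$, continued in time from $u=1$ at $t=0$.
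\end{itemize}
To a symbol $b$ we associate the Fourier Integral Operator (FIO)
\begin{equation}\label{eq:FIO}
\Ical_t(b)\psi(x)=\int_{\Rbb^{2d}}b(x,z)\,u(t,z)\,e^{iS(t,z)/\eps}\,g_{\kappa^t(z)}(x)\,\langle g_z,\psi\rangle\,d\mu(z).
\end{equation}
The Herman-Kluk propagator \cite{HK} is $\UHK(t)=\Ical_t(1)$, and its error is
$$
\Ecal=\sup_{|t|\le T}\left\|U(t)-\UHK(t)\right\|_{L^2\to L^2}.
$$
Swart and Rousse \cite{SR} proved $\Ecal=O(\eps)$ for each fixed smooth subquadratic potential, and hence for fixed $d$. Our results can be summarised as follows.

\medskip
\noindent\textbf{Theorem. }{\it Fix $T>0$ and a sufficiently large $M$. There are $c,C>0$, independent of $d$, $\eps$ and $V$, such that the following holds for $\eps\le c$.
\begin{enumerate}
\item Let $V$ be holomorphic on $\{|\Im x|<2\}$ with $\|\nabla^2V\|\le M$ there. Then
$$
\Ecal\le C\eps d^2\qquad\text{whenever }\eps d^2\le c.
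$$
\item If on the same set
\begin{equation}\label{eq:Schur}
\max_{j_1}\sum_{j_2,\dots,j_k}|\partial_{x_{j_1}}\cdots\partial_{x_{j_k}}V|\le M,\qquad k=2,3,4,
\end{equation}
then
$$
\Ecal\le C\eps d\qquad\text{whenever }\eps d\le c.
$$
\item Both rates are attained. If $\eps d\ge C$, some potential satisfying \eqref{eq:Schur} has $\Ecal\ge e^{cd}$.
\item Let $d=d(\eps)$, and consider families of smooth potentials whose derivatives of each order $\ge2$ are bounded uniformly in $\eps$. If $d=O(\log\eps^{-1})$, then $\Ecal\to0$ for every such family. If $d/\log\eps^{-1}\to\infty$, then $\Ecal\to\infty$ for some family whose derivatives all tend to zero.
\end{enumerate}}

Condition \eqref{eq:Schur} says that the total coupling of one coordinate to all others is bounded. It covers finite-range, summable and mean-field interactions, and it requires no smallness.

Theorem~\ref{theo:main} contains the first two statements and includes corrections of every order. Its corollaries treat Ehrenfest times, smooth potentials and anharmonic lattices. On a lattice of dimension $\nu$, a localised Herman-Kluk propagator gives the evolution of local observables up to $O(\eps|\log\eps|^\nu)$, for all initial states and uniformly in the size of the system. The negative statements are Theorems~\ref{theo:lower} and~\ref{theo:blowup}.

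The mathematical theory which followed \cite{SR} keeps the dimension fixed. Robert \cite{Ro} treated general subquadratic Hamiltonians and obtained explicit Ehrenfest times, and Lu and Yang \cite{LY} extended the method to hyperbolic systems. Discretisation is analysed in \cite{LS,LL}. The proofs in \cite{SR,Ro} estimate an FIO by the supremum of its amplitude. Already for free motion $|u|=(1+t^2/4)^{d/4}$, so this step costs a factor which is exponential in $d$. Our last statement shows that such a loss cannot be avoided for smooth potentials. We know of no earlier error bound for $\UHK$ which is polynomial in $d$.

Large dimension has been studied in neighbouring problems. Sjöstrand \cite{Sj2} considered low eigenvalues of potential wells. Amour, Jager and Nourrigat \cite{AJN} bounded Weyl operators uniformly in $d$, under product conditions on mixed derivatives, by comparing them with anti-Wick operators. We borrow that comparison. Gaussian concentration was used for real Laplace integrals by Anya Katsevich \cite{Ka1}, who found the analogue of the parameter $\eps d^2$; see \cite{KK} for the range up to the concentration threshold and \cite{Ka2} for a saddle point approximation of densities. Our appendix combines this idea with the contour deformations of analytic stationary phase \cite{Sj1}.

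In the chemical literature, applicability to large systems is a principal motivation for initial value representations \cite{Mi}, and methods derived from the Herman-Kluk formula have been applied to molecules with more than a hundred degrees of freedom \cite{CDC}. Two questions arise: whether the integral \eqref{eq:FIO} is accurate, and how expensive it is to evaluate. We answer the first. Our results do not address the second, and the variance of the usual Monte Carlo rules grows exponentially in $d$ \cite{KLV}.

The proof has three ingredients. Integration by parts, as in \cite{Kay,SR}, expresses the remainder through double traces of derivatives of the potential and the flow. A suitable tensor norm bounds these traces sharply. Next, the Wick symbol of $\Ical_t(b)^*\Ical_t(b)$ is an integral in $5d$ variables. On a rotated contour the prefactor cancels against the Jacobian, and concentration of measure controls the rest. Finally, an operator with a bounded analytic Wick symbol is close to an anti-Wick operator. The errors in the last two steps have the form $e^{Cd-c/\eps}$, which is harmless when $\eps d$ is small.

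\subsection*{Organisation of the paper and notation}

Section~2 introduces the tensor norms and the classes of potentials and symbols. Section~3 contains the $L^2$-bound and the other intermediate results. The approximation theorem is proved in Section~4 and its optimality in Section~5. The appendix treats complex Laplace integrals.

We write $|\cdot|$ for the Euclidean norm and $a\cdot b=\sum a_jb_j$, also for complex vectors. The norm $\|\cdot\|$ of a matrix or tensor is its norm as a multilinear form. The scalar product of $L^2$ is antilinear in the first entry. We put
$$
y=x-X(t,z),\qquad \partial_k=\partial_{q_k}-i\partial_{p_k},\qquad(\partial a)_{kj}=\partial_ka_j ,
$$
where $\partial_k$ acts at fixed $x$. Thus $\Zcal=\partial(X+i\Xi)$. Phase space translations are denoted by $\tau_z\chi(x)=e^{ip\cdot(x-q)/\eps}\chi(x-q)$. They satisfy \cite{Fo}
\begin{equation}\label{eq:Moyal}
\int|\langle\tau_z\chi,\psi\rangle|^2d\mu(z)=\|\chi\|^2\|\psi\|^2 .
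\end{equation}

Throughout, $0<\eps\le1$, $M\ge1$ and $|t|\le T$. Constants may change from line to line and never depend on $d$, $\eps$ or the parameter $\sigma$ introduced below. Up to the end of the proof of Theorem~\ref{theo:main}, and in the appendix, $C$ denotes a constant with
\begin{equation}\label{eq:const}
1\le C\le e^{C_0(1+T)},
\end{equation}
where $C_0$ depends only on $M$ and on the orders of differentiation and expansion. The letter $c$ denotes the reciprocal of such a constant. Once $\eps d$ is smaller than a further constant $c$, any given term $e^{Cd-c/\eps}$ is at most $\sqrt\eps$.

\section{Potentials, Flows and Symbols in High Dimension}

\subsection{Tensor norms and classes of potentials}

All tensor indices take at most $5d$ values. We fix $\sigma\ge1$. The norms $\|\cdot\|_{I,J}$ below are among the partition norms used for Gaussian chaoses \cite{La}.

\begin{definition}[Tensor norms]
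Let $F$ be a tensor of order at least two, and let $I,J$ be disjoint sets of one or two index positions. Then $\|F\|_{I,J}$ is the supremum of the modulus of the full contraction of $F$ with $\alpha\otimes\beta\otimes v_1\otimes\dots\otimes v_l$. Here $\alpha$ occupies the positions $I$, $\beta$ the positions $J$, the vectors $v_i$ occupy the others, and all factors have Euclidean norm one. We set
$$
\tn F=\max_{I,J}\;\sigma^{1-(|I|+|J|)/2}\,\|F\|_{I,J},
$$
and $\tn F=|F|$ if $F$ is a vector.
\end{definition}

In particular $\|F\|\le\tn F$, with equality for matrices.

\begin{definition}[Potentials]
A real potential on $\Rbb^d$ is of \textbf{class $\Vcal_d(M,\sigma)$} if it extends holomorphically to $\{|\Im x|<2\}$ with $\|\nabla^2V\|\le M$, and if for $|\Im x|<1$
$$
\|\nabla^3V\|_{\{1\},\{2,3\}}\le M\sqrt\sigma,\qquad\|\nabla^4V\|_{\{1,2\},\{3,4\}}\le M\sigma .
$$
\end{definition}

\begin{remark}\label{rem:class}\hfill
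\begin{enumerate}
\item By Schur's test, \eqref{eq:Schur} implies $V\in\Vcal_d(M,1)$.
\item The bound on the Hessian alone implies $V\in\Vcal_d(4M,d)$. Indeed, Cauchy's estimates give $\|\nabla^3V\|,\|\nabla^4V\|\le4M$ for $|\Im x|<1$. The two matrices in the definition consist of $1\times d$ and $d\times d$ blocks, each of norm at most $4M$.
\item The width of the tube is a normalisation. The dilation $x\mapsto\lambda x$ transforms both $U$ and $\UHK$ for the pair $(V,\eps)$ into the same operators for $(\lambda^{-2}V(\lambda\,\cdot),\eps/\lambda^2)$.
\end{enumerate}
\end{remark}

The norm $\tn\cdot$ is chosen so that contracting two tensors along one index costs nothing, while each trace costs $\sqrt{5d\sigma}$.

\begin{lemma}\label{lem:tensor}
Let $F$ have order at least two, and let $F\cdot F'$ be the contraction of one index of $F$ with one index of $F'$. Then $\tn{F\cdot F'}\le\tn F\,\tn{F'}$. For tensors of order three and four, respectively,
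$$
\Big|\Big(\sum_iF_{iij}\Big)_j\Big|\le\sqrt{5d\sigma}\,\tn F,\qquad\Big|\sum_{i,j}F_{iijj}\Big|\le5d\sigma\,\tn F .
$$
\end{lemma}

\begin{proof}
The trace bounds follow by testing with identity matrices. The product bound is immediate if $F'$ is a vector.

Otherwise fix $I,J$ and contract the remaining free indices with unit vectors. Split $I=I_1\cup I_2$ and $J=J_1\cup J_2$ into the positions belonging to $F$ and to $F'$, and call the contracted index $*$. If $I_1=J_1=\emptyset$, then $F$ has become a vector of length at most $\|F\|$, and the bound follows. The same applies if $I_2=J_2=\emptyset$.

In the remaining cases we may assume, after exchanging $I$ and $J$, that $I_1$ and $J_2$ are non-empty. As an operator from the indices $I$ to the indices $J$, the contraction equals $(\id\otimes F')(F\otimes\id)$, where $F$ acts from $I_1$ to $J_1\cup\{*\}$ and $F'$ acts from $I_2\cup\{*\}$ to $J_2$. These four sets have one or two elements. The powers of $\sigma$ in the two operator norms add up to
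$$
\frac{|I_1|+|J_1|-1}{2}+\frac{|I_2|+|J_2|-1}{2}=\frac{|I|+|J|}{2}-1 .\qedhere
$$
\end{proof}

\begin{definition}[Regular fields and trace fields]
A holomorphic tensor field $F$ is \textbf{regular} on an open set if $\tn{\nabla^kF}\le C$ there for each $k\ge0$. A vector field is a \textbf{trace field} if it is a sum of a bounded number of fields $(\sum_iF_{iij})_j$ with $F$ regular of order three.
\end{definition}

The product and chain rules only produce repeated contractions of the kind in Lemma~\ref{lem:tensor}. Hence regularity is preserved by derivatives, averages, such contractions, and composition with a map whose Jacobian is regular. The inverse of a regular matrix is regular if its norm is at most $C$. A regular matrix times a trace field is a trace field. Finally, for a trace field $\gamma$ and any matrix $B$,
\begin{equation}\label{eq:trace}
|\gamma|\le C\sqrt{d\sigma},\qquad|\tr(B\nabla\gamma)|\le Cd\sigma\|B\| .
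\end{equation}

\subsection{The complex flow and analytic symbols}

From now on $V\in\Vcal_d(M,\sigma)$, unless stated otherwise, and $\Lambda=e^{MT}$.

\begin{lemma}\label{lem:flow}
The field $\nabla^2V$ is regular on $\{|\Im x|<1/2\}$. There is $r_0$ with $c\le r_0\le1/(2\Lambda)$ such that $\kappa^t$, $S$ and $\log u$ are holomorphic on $\{|\Im z|<r_0\}$. On this set
$$
\|\nabla\kappa^t\|\le\Lambda,\qquad|\Im X|\le\Lambda|\Im z|,\qquad|u|\le\Lambda^{d/2},
$$
the fields $\nabla\kappa^t$ and $\Zcal^{-1}$ are regular, and $\nabla\log u$ is a trace field.
\end{lemma}

\begin{proof}
The tensor $\nabla^kV$ is symmetric, and its contractions with unit vectors are directional derivatives. So the first claim follows from Cauchy's estimates applied to $\nabla^2V$, $\nabla^3V$ and $\nabla^4V$.

The Hamiltonian vector field $h(x,\xi)=(\xi,-\nabla V(x))$ satisfies $\|\nabla h\|\le M$. Comparison with the real trajectory through $\Re z$ gives the extension of the flow and the first two bounds. For $k\ge2$,
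\begin{equation}\label{eq:var}
\partial_t\nabla^k\kappa^t=\nabla h(\kappa^t)\cdot\nabla^k\kappa^t+F_k .
\end{equation}
Here $F_k$ is a sum of contractions of $\nabla^jh(\kappa^t)$, $2\le j\le k$, with $j$ tensors $\nabla^l\kappa^t$, $1\le l<k$. Lemma~\ref{lem:tensor} and Gronwall's Lemma in the norm $\tn\cdot$ show inductively that $\nabla\kappa^t$ is regular.

For real $z$ we have $\Zcal\Zcal^*\ge2\,\id$ by \cite[proof of Lemma~2]{SR}. Since $\|\nabla\Zcal\|\le C$, we get $\|\Zcal^{-1}\|\le1$ for $|\Im z|<c$. The claims on $u$ follow from $\|\Zcal/2\|\le\Lambda$ and from $d\log u=\frac12\tr(\Zcal^{-1}d\Zcal)$.
\end{proof}

\begin{definition}[Symbols]
Let $r_n=2^{-n}r_0$. We denote by $\Acal_n$ the space of bounded holomorphic functions on
$$
\Omega_n=\{(x,z):|\Im x|<\Lambda r_n,\ |\Im z|<r_n\},
$$
with the supremum norm $\|\cdot\|_n$. For $a\in\Acal_n$ we put $a^\flat(z)=a(X(t,z),z)$.
\end{definition}

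If $(x,z)\in\Omega_n$, then $(X+sy,z)\in\Omega_n$ for $0\le s\le1$. In particular $\|a^\flat\|_n\le\|a\|_n$.

We use two qualitative facts from \cite[Theorems~1 and~2]{SR}, both for fixed $d$ and $V$. If $b$ is bounded with all its derivatives, then $\Ical_t(b)$ preserves the Schwartz space and is bounded on $L^2$. Moreover, $\Ecal\to0$ as $\eps\to0$.

\section{Boundedness of FIOs and Composition with the Schr\"odinger Operator}

\subsection{Statement of intermediate results}

The central estimate removes the exponentially large prefactor from the operator norm.

\begin{proposition}\label{prop:L2}
For each $n$ there is $c$ such that, if $\eps d\sigma\le c$ and $b\in\Acal_n$, then
$$
\|\Ical_t(b)\|_{L^2\to L^2}\le4\|b\|_n .
$$
Moreover, for all $w\in\Rbb^{2d}$,
\begin{equation}\label{eq:local}
\|\Ical_t(b)g_w\|^2\le2|b^\flat(w)|^2+C\sqrt{\eps d}\,\|b\|_n^2 .
\end{equation}
\end{proposition}

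For a vector-valued symbol $a$, let
$$
\Dcal a=-u^{-1}\sum_{j,k}\partial_k\left(u\,\Zcal^{-1}_{jk}a_j\right).
$$
On matrices, $\Dcal$ acts column by column. We also put $Q=\Zcal^{-1}\partial X$ and
\begin{align*}
G&=\int_0^1(1-s)\nabla^2V(X+sy)\,ds-\tfrac12\id,\\
\gamma_l&=\frac12\int_0^1(1-s)^2\,\tr\left(Q\,(\partial_{x_l}\nabla^2V)(X+sy)\right)ds .
\end{align*}

\begin{proposition}\label{prop:comp}
Let $b=b(t,z)$ be $C^1$ in $t$, with $b$ and $\partial_tb$ bounded in $\Acal_n$, and let $a\in\Acal_n$. On Schwartz functions,
\begin{align}
(i\eps\partial_t-H)\,\Ical_t(b)&=\Ical_t\left(i\eps\partial_tb-\eps^2Lb\right),\label{eq:L}\\
\Ical_t(a)&=\Ical_t(a^\flat)+\eps\,\Ical_t(\Kcal a),\label{eq:K}
\end{align}
where
$$
Lb=\Dcal\big(\Dcal(Gb)+\gamma b\big),\qquad\Kcal a=\Dcal\int_0^1(\nabla_xa)(X+sy,z)\,ds .
$$
These operators satisfy $\|Lb\|_{n+1}\le Cd\sigma\|b\|_n$ and $\|\Kcal a\|_{n+1}\le Cd\sigma\|a\|_n$.
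\end{proposition}

The last result concerns the dependence on the potential. It needs no analyticity.

\begin{proposition}\label{prop:var}
Let $V_\theta=V+\theta W$ be real and smooth, with bounded derivatives of all orders $\ge2$. Assume $\|\nabla^kV_\theta\|\le M$ for $2\le k\le4$ and $\|\nabla^kW\|\le\omega$ for $0\le k\le3$ on $\Rbb^d$. Then $|\partial_\theta\log u|\le C\omega d$, and
$$
\|\partial_\theta^j\UHK(t)\|\le C\left(\omega d^2/\eps\right)^j\sup_{z\in\Rbb^{2d}}|u(t,z)|,\qquad j=1,2 .
$$
\end{proposition}

\subsection{Some auxiliary results}

The first lemma is the integration by parts of \cite{Kay} and \cite[Lemma~3]{SR}.

\begin{lemma}\label{lem:ibp}
If the vector-valued symbol $a$ and its derivatives are polynomially bounded, then $\Ical_t(y\cdot a)=\eps\,\Ical_t(\Dcal a)$ on Schwartz functions.
\end{lemma}

\begin{proof}
From $dS=\Xi\cdot dX-p\cdot dq$ we obtain
\begin{equation}\label{eq:dz}
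\eps\,d_z\log\left(e^{iS/\eps}g_{\kappa^t(z)}(x)\right)=y\cdot d(X+i\Xi)-ip\cdot dq .
\end{equation}
Also $\eps\partial_k\langle g_z,\psi\rangle=ip_k\langle g_z,\psi\rangle$. So $E=e^{iS/\eps}g_{\kappa^t(z)}\langle g_z,\psi\rangle$ satisfies $\eps\partial E=\Zcal yE$. As $E$ decays rapidly in $z$, we may integrate by parts.
\end{proof}

The Wick symbol $a_A(w)=\langle g_w,Ag_w\rangle$ of a bounded operator $A$ extends to an entire function on $\Cbb^{2d}$, see \cite{Fo}. For real $w=(q,p)$ and $w'=(q',p')$,
\begin{equation}\label{eq:Wick}
\langle g_{w'},Ag_w\rangle=a_A(m)\langle g_{w'},g_w\rangle,\qquad m=\frac{w+w'}2+\frac i2\,(p-p',\,q'-q).
\end{equation}
Here $|\Im m|=|w-w'|/2$ and $|\langle g_{w'},g_w\rangle|=e^{-|w-w'|^2/4\eps}$. Schur's test applied directly to \eqref{eq:Wick} loses a factor $2^d$. The next lemma avoids this loss.

\begin{lemma}\label{lem:Wick}
Let $A$ be bounded and self-adjoint, and let $\eps d\le\delta^2/40$. Assume that $|a_A(m)|\le1$ for $|\Im m|\le2\delta$ and that
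$$
\sup_w\int_{|w'-w|>\delta}|\langle g_{w'},Ag_w\rangle|\,d\mu(w')\le1 .
$$
Then $\|A\|\le5$.
\end{lemma}

\begin{proof}
Let $\xi,\xi'$ be independent centred Gaussian vectors in $\Rbb^{2d}$ with covariance $\eps\,\id$. Put
$$
\tilde a(z)=\Ebb\left[a_A(z+i\xi)\mathbf 1_{|\xi|\le\delta}\right],\qquad B=\int\tilde a(z)\,g_z\langle g_z,\cdot\,\rangle\,d\mu(z).
$$
We have $|\tilde a|\le1$ for $|\Im z|\le\delta$, so $\|B\|\le1$ by \eqref{eq:Moyal}. The identity $a_B(m)=\Ebb\,\tilde a(m+\xi')$ holds for real $m$, and hence for $|\Im m|<\delta$. With $\zeta=\xi'+i\xi$ it reads
$$
a_B(m)=\Ebb\left[a_A(m+\zeta)\mathbf 1_{|\xi|\le\delta}\right].
$$
The law of $\zeta$ is invariant under $\zeta\mapsto e^{i\theta}\zeta$. By the mean value property, the event $|\zeta|\le\delta$ contributes $a_A(m)$ times its probability. Therefore
$$
|a_B(m)-a_A(m)|\le2\,\mathbb P(|\zeta|>\delta)\le2\cdot4^de^{-\delta^2/4\eps}.
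$$

We apply Schur's test on $L^2(d\mu)$ to $\langle g_{w'},(A-B)g_w\rangle$. By \eqref{eq:Wick}, the region $|w-w'|\le\delta$ contributes at most $2\cdot8^de^{-\delta^2/4\eps}$. On its complement, $A$ contributes at most $1$. Since
$$
|\langle g_{w'},Bg_w\rangle|\le\int|\langle g_{w'},g_z\rangle\langle g_z,g_w\rangle|\,d\mu(z)=e^{-|w-w'|^2/8\eps},
$$
$B$ contributes at most $8^de^{-\delta^2/16\eps}\le1$ there. Hence $\|A-B\|\le4$.
\end{proof}

The following estimate is proved in the appendix.

\begin{lemma}\label{lem:Laplace}
Let $\phi,f,a$ be holomorphic on a ball of radius $c$ around $v_*\in\Cbb^{5d}$, and put $P=\nabla^2\phi(v_*)$. Assume that
\begin{itemize}
\item $\phi(v_*)=0$, $\nabla\phi(v_*)=0$, $\Re P\ge c\,\id$, and $\nabla^2\phi$ is regular,
\item $\nabla f$ is a trace field, $|e^f|\le e^{Cd}$, and $e^{2f(v_*)}=\det P$,
\item $|a|\le1$.
\end{itemize}
Then there is a radius $\rho\ge c$ such that, for $\eps d\sigma\le c$ and every $v_0\in\Rbb^{5d}$ with $|v_0-v_*|\le\rho^2$,
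$$
(2\pi\eps)^{-5d/2}\left|\int_{v\in\Rbb^{5d},\,|v-v_0|\le\rho}e^{-\phi/\eps+f}a\,dv\right|\le2|a(v_*)|+C\sqrt{\eps d}.
$$
\end{lemma}

\subsection{Proofs of Propositions~\ref{prop:L2}--\ref{prop:var}}

\begin{proof}[Proof of Proposition~\ref{prop:L2}]
Let $\|b\|_n=1$ and $A=\Ical_t(b)^*\Ical_t(b)$. We check the hypotheses of Lemma~\ref{lem:Wick} for $A/3$.

\emph{The Wick symbol as an integral.} For $m=(m_q,m_p)\in\Cbb^{2d}$, put
$$
\phi^\pm_m(x,z)=\tfrac12\,y\cdot y+\tfrac14(z-m)\cdot(z-m)\mp i\left[S+\Xi\cdot y+\tfrac12(p+m_p)\cdot(q-m_q)\right].
$$
With $v=(x,z,z')$ and the notation $F^\star(\zeta)=\overline{F(\bar\zeta)}$, let
\begin{align*}
\phi_m(v)&=\phi_m^+(x,z)+\phi_m^-(x,z'),\qquad a(v)=b(x,z)\,b^\star(x,z'),\\
f(v)&=\log u(z)+(\log u)^\star(z')+\tfrac d2\log2 .
\end{align*}
Then
\begin{equation}\label{eq:aA}
a_A(m)=(2\pi\eps)^{-5d/2}\int_{\Rbb^{5d}}e^{-\phi_m/\eps+f}a\,dv .
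\end{equation}
For real $m$ this is the formula for $\|\Ical_t(b)g_m\|^2$, and both sides are entire in $m$.

\emph{The critical point.} Let $w=\Re m$ and $|\Im m|\le2\delta$, where $\delta\ge c$ will be chosen small. Put $v_m=(X(t,m),m,m)$, so that $|v_m-v_w|\le C\delta$. By \eqref{eq:dz},
\begin{align*}
d\phi_m^\pm={}&(y\mp i\Xi)\cdot dx-y\cdot d(X\pm i\Xi)+\tfrac12(z-m)\cdot dz\\
&\pm\tfrac i2\left[(p-m_p)\cdot dq-(q-m_q)\cdot dp\right].
\end{align*}
Thus $\phi_m$ and $\nabla\phi_m$ vanish at $v_m$. On a ball of radius $c$ around $v_m$ the field $y$ is regular. So the same formula shows that $\nabla^2\phi_m$ is regular there, and that it does not depend on $m$.

For real $v$,
\begin{equation}\label{eq:coercive}
\Re\phi_w(v)\ge\tfrac14|z-w|^2+\tfrac14|z'-w|^2+\tfrac12|x-X(t,z)|^2\ge c|v-v_w|^2 .
\end{equation}
Hence $P_m=\nabla^2\phi_m(v_m)$ satisfies $\Re P_m\ge c\,\id$ for real $m$. This persists for complex $m$ because $\|P_m-P_w\|\le C\delta$. By Lemma~\ref{lem:flow}, $\nabla f$ is a trace field and $|e^f|\le e^{Cd}$.

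To compute $\det P_m$, fix $d$, $V$ and a real $m$, take $b=1$ and let $\eps\to0$ in \eqref{eq:aA}. The left-hand side tends to $1$, since $\Ecal\to0$. By \eqref{eq:coercive} and dominated convergence, the right-hand side tends to $e^{f(v_m)}(\det P_m)^{-1/2}$. So $e^{2f(v_m)}=\det P_m$. This identity does not involve $\eps$, and it extends to complex $m$ by analytic continuation.

\emph{Bound on the Wick symbol.} For $C\delta\le\rho^2$, Lemma~\ref{lem:Laplace} applies with $v_*=v_m$ and $v_0=v_w$. For real $v$ we have $|\phi_m-\phi_w|\le C\delta(|v-v_w|+\delta)$. After decreasing $\delta$, \eqref{eq:coercive} therefore gives $\Re\phi_m\ge c|v-v_w|^2$ on $\{|v-v_w|\ge\rho\}$. This region contributes at most $e^{Cd-c/\eps}$ to \eqref{eq:aA}. Altogether,
$$
|a_A(m)|\le2|a(v_m)|+C\sqrt{\eps d}\le3\qquad\text{for }|\Im m|\le2\delta .
$$
The case of real $m$ is \eqref{eq:local}.

\emph{Decay away from the diagonal.} Let $z,z'$ be real and $\kappa^t(z')=(X',\Xi')$. In the integral $\int a\,\overline{g_{\kappa^t(z')}}\,g_{\kappa^t(z)}\,dx$, shift $x$ by $is$ in the direction of $\Xi-\Xi'$, where $s=\frac12\min(r_n,|\Xi-\Xi'|)$. This bounds its modulus by
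$$
\exp\left(-\frac{|X-X'|^2}{4\eps}-\frac{s|\Xi-\Xi'|}{2\eps}\right)\le k(z-z'),\qquad k(z)=e^{-c\min(|z|,|z|^2)/\eps},
$$
because $\kappa^{-t}$ is $\Lambda$-Lipschitz. Consequently
$$
|\langle g_{w'},Ag_w\rangle|\le\Lambda^d\,(k*k*k)(w-w'),
$$
with convolutions taken with respect to $\mu$. Polar coordinates give
$$
\int k^{1/2}d\mu\le C^d+2(C\eps d)^d\le e^{Cd}.
$$
If $|w-w'|>\delta$, one of the three arguments of $k$ has length at least $\delta/3$. So the integral in Lemma~\ref{lem:Wick} is at most $e^{Cd-c/\eps}\le1$. That lemma yields $\|A\|\le15$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:comp}]
Direct differentiation and Taylor's formula give
$$
(i\eps\partial_t-H)\left(e^{iS/\eps}g_{\kappa^t(z)}\right)=-\left(y\cdot Gy+\tfrac{\eps d}2\right)e^{iS/\eps}g_{\kappa^t(z)} .
$$
Hamilton's equations imply $\partial_t\Zcal=-i\Zcal+i\,\partial X\,(\id-\nabla^2V(X))$, and so
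$$
i\partial_t\log u=\tfrac d2+\tr(QG^\flat).
$$
Hence the left-hand side of \eqref{eq:L} is the FIO with symbol
$$
i\eps\partial_tb+\eps\,\tr(QG^\flat)\,b-(y\cdot Gy)\,b .
$$
By Lemma~\ref{lem:ibp}, we may replace $(y\cdot Gy)b$ by
$$
\eps\,\Dcal(bGy)=\eps\,y\cdot\Dcal(Gb)+\eps\,\tr(QG)\,b .
$$
Since $\tr(Q(G-G^\flat))=y\cdot\gamma$, the symbol becomes $i\eps\partial_tb-\eps\,y\cdot(\Dcal(Gb)+\gamma b)$. A second use of Lemma~\ref{lem:ibp} proves \eqref{eq:L}. Identity \eqref{eq:K} follows from the same lemma and $a-a^\flat=y\cdot\int_0^1(\nabla_xa)(X+sy,z)\,ds$.

For the estimates, write $\Dcal a=-\tr(\Zcal^{-1}\partial a)-\beta\cdot a$ for vector-valued $a$, where
$$
\beta_j=\sum_k\left(\partial_k\Zcal^{-1}_{jk}+\Zcal^{-1}_{jk}\partial_k\log u\right)
$$
is a trace field. Thus $\Dcal$ maps regular matrices to trace fields. By \eqref{eq:trace}, it maps trace fields to functions bounded by $Cd\sigma$.

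On $\Omega_0$, the matrices $G$ and $B=G\Zcal^{-1}$ are regular, and $\tilde\gamma=\Dcal G+\gamma$ is a trace field. Now
$$
Lb=\Dcal(\tilde\gamma b-B\partial b)=b\,\Dcal\tilde\gamma-\tilde\gamma\cdot\Zcal^{-1}\partial b-(\Dcal B)\cdot\partial b+\sum_{j,k,l}\Zcal^{-1}_{jk}B_{jl}\,\partial_k\partial_lb .
$$
Therefore
$$
|Lb|\le Cd\sigma|b|+C\sqrt{d\sigma}\,|\nabla b|+Cd\,\|\nabla^2b\| .
$$
Similarly, $|\Kcal a|\le C\sqrt{d\sigma}\sup|\nabla a|+Cd\sup\|\nabla^2a\|$ on $\Omega_{n+1}$, with suprema over that set. Cauchy's estimates finish the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:var}]
Gronwall's Lemma gives $|\partial_\theta^j\kappa^t|+\|\partial_\theta^j\nabla\kappa^t\|\le C\omega^j$ for $j=1,2$. Since $\|\Zcal^{-1}\|\le1$, it follows that $|\partial_\theta^j\log u|\le C\omega^jd$. From $\partial_\theta S=\Xi\cdot\partial_\theta X-\int_0^tW(X(s,z))\,ds$ we get
\begin{equation}\label{eq:dtheta}
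\partial_\theta\UHK(t)=\Ical_t\left(\partial_\theta\log u-\frac i\eps\int_0^tW(X(s,z))\,ds+\frac1\eps\,y\cdot\partial_\theta(X+i\Xi)\right).
\end{equation}
Differentiating once more, we see that $\partial^j_\theta\UHK(t)$ is a sum of at most $(d+1)^j$ operators $\Ical_t(a_\alpha(z)y^\alpha)$, with $|\alpha|\le j$ and $|a_\alpha|\le C(\omega d/\eps)^j$. We have $y^\alpha g_{\kappa^t(z)}=\tau_{\kappa^t(z)}(x^\alpha g_0)$ and $\|x^\alpha g_0\|\le1$. As $\kappa^t$ preserves $\mu$, \eqref{eq:Moyal} and the Cauchy-Schwarz inequality bound each of these operators by $\sup|ua_\alpha|$.
\end{proof}

\section{Approximation of the Unitary Group Uniformly in the Dimension}

Define symbols $b_n(t,z)$ and $R_n(t,x,z)$ by $b_0=1$, $R_0=L1$ and
\begin{equation}\label{eq:bn}
b_{n+1}(t,z)=-i\int_0^tR_n^\flat(s,z)\,ds,\qquad R_{n+1}=Lb_{n+1}+\Kcal R_n .
\end{equation}
They do not depend on $\eps$.

\begin{theorem}\label{theo:main}
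For $M\ge1$ and $N\ge0$ there is $C_0=C_0(M,N)$ with the following property. Let $T>0$, $C=e^{C_0(1+T)}$ and $V\in\Vcal_d(M,\sigma)$, and assume $C\eps d\sigma\le1$. Then
$$
\sup_{|t|\le T}\left\|U(t)-\Ical_t\Big(\sum_{n=0}^N\eps^nb_n\Big)\right\|_{L^2\to L^2}\le C\,(\eps d\sigma)^{N+1}.
$$
In particular, $\Ecal\le C\eps d\sigma$.
\end{theorem}

\begin{corollary}[Ehrenfest times]\label{cor:Ehr}
Let $\eta=\eps d\sigma$ and $0<\rho<1$. For small $\eta$, the error in Theorem~\ref{theo:main} is at most $e^{C_0}\eta^{N+1-\rho}$ up to the time $T=(\rho/C_0)\log\eta^{-1}$.
\end{corollary}

In the remaining statements $T$ is fixed, and constants may depend on it in any way.

\begin{corollary}[Smooth potentials]\label{cor:smooth}
Let $V_\eps$ be smooth real potentials on $\Rbb^{d(\eps)}$ with $\|\nabla^kV_\eps\|\le M_k$ for all $k\ge2$, where $M_k$ does not depend on $\eps$. If $d(\eps)=O(\log\eps^{-1})$, then $\Ecal=O(\eps^{1-\rho})$ for every $\rho>0$.
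\end{corollary}

For a finite set $Y\subset\mathbb Z^\nu$, let $U^Y$ and $\UHK^Y$ be the exact and the Herman-Kluk propagator of
$$
V^Y(x)=\sum_{j\in Y}\left(\tfrac12\omega^2x_j^2+v_1(x_j)\right)+\sum_{i,j\in Y,\ |i-j|=1}v_2(x_i-x_j).
$$
Here $\omega\ge0$, and the real functions $v_l(s)=\int e^{iks}dm_l(k)$ satisfy $\int e^{3|k|}d|m_l|(k)<\infty$.

\begin{corollary}[Lattices of any size]\label{cor:lattice}
Fix a finite set $Y_0$ and let $Y\supset Y_0$. Let $Y'$ consist of the sites of $Y$ at lattice distance at most $\ell=\lceil\log\eps^{-1}\rceil$ from $Y_0$. For $\eps\le c$ and every bounded operator $A$ acting on the variables in $Y_0$,
$$
\sup_{|t|\le T}\left\|U^Y(t)^*A\,U^Y(t)-\UHK^{Y'}(t)^*A\,\UHK^{Y'}(t)\right\|\le C\eps|\log\eps|^\nu\|A\| .
$$
The constants do not depend on $Y$. Operators are extended by the identity in the remaining variables.
\end{corollary}

\begin{remark}\hfill
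\begin{enumerate}
\item By Remark~\ref{rem:class}, the cases $\sigma=d$ and $\sigma=1$ give the first two statements of the theorem in the introduction.
\item By the uniqueness part of \cite[Theorem~2]{SR}, the functions $2^{d/2}ub_n$ are the corrections constructed there. The approximation itself needs no modification in high dimension.
\item Corollary~\ref{cor:lattice} uses $d\sim|\log\eps|^\nu$ variables. For $\nu\ge2$, an error constant which is exponential in $d$ would give no information. We leave open whether the unlocalised propagator $\UHK^Y$, after normalisation, describes local observables when $\eps|Y|$ is large.
\end{enumerate}
\end{remark}

\begin{proof}[Proof of Theorem~\ref{theo:main} and Corollary~\ref{cor:Ehr}]
Proposition~\ref{prop:comp} and \eqref{eq:bn} give inductively
\begin{equation}\label{eq:bnbound}
\|b_n\|_n\le C(d\sigma)^n,\qquad\|R_n\|_{n+1}\le C(d\sigma)^{n+1},
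\end{equation}
and
$$
(i\eps\partial_t-H)\,\Ical_t\Big(\sum_{n=0}^N\eps^nb_n\Big)=-\eps^{N+2}\,\Ical_t(R_N).
$$
Indeed, the case $N=0$ is \eqref{eq:L}. In the induction step, \eqref{eq:K} replaces $R_N$ by $R_N^\flat+\eps\Kcal R_N$, and $i\partial_tb_{N+1}$ cancels $R_N^\flat$.

At $t=0$ the FIO is the identity. Applied to a Schwartz function, it is a $C^1$ curve in the Schwartz space. By Duhamel's formula and Proposition~\ref{prop:L2}, the error is at most
$$
4T\eps^{N+1}\sup_{|t|\le T}\|R_N\|_{N+1}\le C(\eps d\sigma)^{N+1}.
$$
All constants are of the form \eqref{eq:const}, which proves the theorem. The corollary follows by inserting the value of $T$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:smooth}]
Let $0<\rho<1$ and $\lambda=\eps^{\rho/3}$. For an integer $K\ge1$, split $V_\eps=V'+W$ with $W=(1-e^{\lambda^2\Delta})^KV_\eps$. Since $1-e^{\lambda^2\Delta}=-\int_0^{\lambda^2}e^{s\Delta}\Delta\,ds$,
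$$
\|\nabla^kW\|\le M_{2K+k}(d\lambda^2)^K,\qquad k\ge0 .
$$

The potential $V'$ is a linear combination of the entire functions $e^{j\lambda^2\Delta}V_\eps$, $1\le j\le K$. The kernel of $e^{s\Delta}$, shifted by $i\xi$, has $L^1$-norm $e^{|\xi|^2/4s}$. Hence $\|\nabla^2V'\|\le2^KeM_2$ for $|\Im x|<2\lambda$. By Remark~\ref{rem:class} and Theorem~\ref{theo:main}, the error for $V'$ is $O(\eps d^2/\lambda^2)=O(\eps^{1-\rho})$.

For small $\eps$ and $0\le\theta\le1$, the Hessian of $V'+\theta W$ is bounded by $M_2+1$. So $|u|\le e^{(M_2+1)Td/2}\le\eps^{-C_1}$, with $C_1$ independent of $K$. By Proposition~\ref{prop:var} and Duhamel's formula, passing from $V'$ to $V_\eps$ changes $\UHK$ and $U$ by $O(\eps^{-1-C_1}d^2(d\lambda^2)^K)$. This is $O(\eps)$ if $K$ is large.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:lattice}]
Let $\|A\|=1$ and, without loss of generality, $t\ge0$. The potential $V^{Y'}$ satisfies \eqref{eq:Schur} in dimension $|Y'|\le C\ell^\nu$. By Theorem~\ref{theo:main}, it suffices to show that $A(t)=U^{Y'}(t)^*A\,U^{Y'}(t)$ differs from $U^Y(t)^*A\,U^Y(t)$ by $O(\eps)$. We use a Lieb-Robinson argument as in \cite{NRSS}, keeping track of $\eps$.

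For $j\in Y'\setminus Y_0$ and $\zeta\in\Rbb^2$, put
$$
W_j(\zeta)=\exp(i\zeta_1x_j+\eps\zeta_2\partial_{x_j}),\qquad c_j(t)=\sup_{\zeta\ne0}\frac{\|[W_j(\zeta),A(t)]\|}{|\zeta|}.
$$
The harmonic part of the Hamiltonian moves $\zeta$ by a linear flow. Let $\zeta(s)$ be the orbit with $\zeta(t)=\zeta$, and let $V_1$ be the bounded part of $V^{Y'}$. Then $[V_1,W_j(\zeta(s))]=\eps F_sW_j(\zeta(s))$, where
$$
F_s(x)=\eps^{-1}\left(V_1(x)-V_1(x+\eps\zeta_2(s)e_j)\right),\qquad|F_s|\le C|\zeta| .
$$
Duhamel's formula in the interaction picture gives
$$
\|[W_j(\zeta),A(t)]\|\le\int_0^t\left\|\left[F_sW_j(\zeta(s)),A(s)\right]\right\|ds .
$$
In particular $c_j\le C$.

The function $F_s$ is a superposition of exponentials $e^{ikx_j}$ and $e^{\pm ik(x_j-x_i)}$, $|i-j|=1$, with weights at most $C|k||\zeta|\,d|m_l|(k)$. If $j$ has distance at least two from $Y_0$, the integrand is therefore at most $C|\zeta|\max_{|i-j|\le1}c_i(s)+C|\zeta|^2$. Since $W_j(\zeta)=W_j(\zeta/n)^n$, the supremum defining $c_j$ may be restricted to arbitrarily small $\zeta$. Hence
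$$
c_j(t)\le C\int_0^t\max_{|i-j|\le1}c_i(s)\,ds ,
$$
and by iteration $c_j\le C^\ell/(\ell-1)!$ at distance $\ell$ from $Y_0$.

Let $V_\partial$ be the sum of the interactions between $Y'$ and $Y\setminus Y'$. The difference to be estimated is at most
$$
\eps^{-1}\int_0^t\|[V_\partial,A(s)]\|\,ds\le\eps^{-1}\ell^\nu\,\frac{C^\ell}{(\ell-1)!}=O(\eps).\qedhere
$$
\end{proof}

\section{Optimality}

The first result shows that the rate in Theorem~\ref{theo:main} is sharp for $N=0$ and every $1\le\sigma\le d$.

\begin{theorem}\label{theo:lower}
There is an absolute constant $M_0$, and for each $T>0$ a constant $c>0$, with the following property. For $\eps\le c$ and $1\le\sigma\le d$, some $V\in\Vcal_d(M_0,\sigma)$ has
$$
\Ecal\ge c\min(1,\eps d\sigma).
$$
For $\sigma=1$ this potential satisfies \eqref{eq:Schur} with $M=M_0$.
\end{theorem}

The second shows that a very small perturbation of free motion can destroy the cancellations behind Proposition~\ref{prop:L2}.

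\begin{theorem}\label{theo:blowup}
For each $t>0$ there are $c,C>0$ with the following property. If $\eps\le1/2$ and $d\ge C\log\eps^{-1}$, there is a real Schwartz potential with an entire extension such that
$$
|V(x)|\le e^{-cd+C|\Im x|^2/\eps}\quad\text{on }\Cbb^d,\qquad\text{and}\qquad\|U(t)-\UHK(t)\|\ge e^{cd}.
$$
\end{theorem}

\begin{remark}
By Cauchy's estimates, this potential satisfies $\|\nabla^kV\|\le C_k\eps^{-k/2}e^{-cd}$ on $\Rbb^d$. If $d/\log\eps^{-1}\to\infty$, all its derivatives tend to zero. If $\eps d$ exceeds a sufficiently large constant, then $|V|\le e^{-cd/2}$ for $|\Im x|<3$, and \eqref{eq:Schur} holds with $M=1$. Together with Theorem~\ref{theo:lower} and Corollary~\ref{cor:smooth}, this gives the last two statements of the theorem in the introduction.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{theo:lower}]
Let $k=\lfloor\sigma\rfloor$. Choose $\lfloor d/k\rfloor$ disjoint blocks $x^{(j)}$ of $k$ coordinates each, and put
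$$
V(x)=\sum_je^{-x^{(j)}\cdot x^{(j)}}.
$$
The derivatives of $V$ are block diagonal. Remark~\ref{rem:class}, applied to each block, gives $V\in\Vcal_d(M_0,\sigma)$. For $k=1$ they are diagonal, so \eqref{eq:Schur} holds. Moreover $\kappa^t(0)=0$ and
$$
\Delta^2V(0)=4k(k+2)\lfloor d/k\rfloor\ge2d\sigma .
$$

At $t=0$ we have $X=q$, $Q=\frac12\id$ and $\Dcal a=-\frac12\tr\,\partial a$. Hence
$$
R_0^\flat(0,z)=\left(\tfrac14-\tfrac18\right)\int_0^1(1-s)^3ds\;\Delta^2V(q)=\tfrac1{32}\Delta^2V(q).
$$
By the proof of Proposition~\ref{prop:comp}, $R_0^\flat(t,0)$ is a sum of a bounded number of double traces. Each traced tensor is built by the contractions of Lemma~\ref{lem:tensor} from $\Zcal^{-1}(t,0)$, tensors $\nabla^j\kappa^t(0)$, and time-independent tensors with $\tn\cdot\le C$. By \eqref{eq:var}, the time-dependent factors are $C$-Lipschitz in $t$ for the norm $\tn\cdot$. Therefore
$$
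|R_0^\flat(t,0)-R_0^\flat(0,0)|\le C|t|\,d\sigma .
$$
We can thus fix $t\in(0,T]$, independent of $d$ and $\sigma$, with $|b_1(t,0)|\ge t\,d\sigma/32$.

Let $\eta=\eps d\sigma$ be small. By Theorem~\ref{theo:main} with $N=1$,
$$
(U(t)-\UHK(t))g_0=\eps\,b_1(t,0)\,\UHK(t)g_0+\eps\,\Ical_t\big(b_1-b_1(t,0)\big)g_0+O(\eta^2).
$$
The first term has norm at least $t\eta/64$. By \eqref{eq:local} and \eqref{eq:bnbound}, the second is $O(\eta^{5/4})$. This proves the claim when $\eta$ is at most some constant $\eta_0$.

If $\eps d\sigma>\eta_0\ge\eps$, choose $d'\le d$ and $1\le\sigma'\le\min(\sigma,d')$ with $\eta_0/2\le\eps d'\sigma'\le\eta_0$. Use the potential for $(d',\sigma')$ in the first $d'$ variables. Both propagators factorise, and they agree on the free factor, for which $L1=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:blowup}]
We take $V=\theta W$ and expand around $\theta=0$. There $X=q+tp$, $\Zcal=(2-it)\,\id$, and $\UHK$ equals the free group $U_0$. Moreover $|u|=B^d$ with $B=(1+t^2/4)^{1/4}>1$.

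\emph{The first variation.} At $\theta=0$,
$$
\partial_\theta(X+i\Xi)=-\int_0^t(t-s+i)\nabla W(q+sp)\,ds .
$$
It follows that
$$
\partial_\theta\log u=-i\int_0^tc_s\,\Delta W(q+sp)\,ds,\qquad c_s=\frac{(1-is)(1-i(t-s))}{2(2-it)},
$$
and that $\Dcal\,\partial_\theta(X+i\Xi)=-2\partial_\theta\log u$. By \eqref{eq:dtheta} and Lemma~\ref{lem:ibp}, the derivative of $\UHK(t)$ at $\theta=0$ is
$$
D(W)=-\frac i\eps\int_0^t\Ical_t\big((W-\eps c_s\Delta W)(q+sp)\big)\,ds .
$$

Let $F$ be a Schwartz function or a constant. By Galilei invariance and the change of variables $z\mapsto\kappa^s(z)$,
$$
U_0(s-t)\,\Ical_t\big(F(q+sp)\big)\,U_0(-s)=u\int F(q)\,\tau_z\chi_1\,\langle\tau_z\chi_2,\cdot\,\rangle\,d\mu(z),
$$
where $\chi_1=U_0(s-t)g_0$ and $\chi_2=U_0(s)g_0$. Integration over $p$ shows that this is multiplication by $F*(u\chi_1\bar\chi_2)$. The decaying Gaussian $u\chi_1\bar\chi_2$ is proportional to $e^{-x\cdot x/4\eps c_s}$. Its integral is $1$, as the case $F=1$ shows. So $\Re c_s>0$ and
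\begin{equation}\label{eq:DW}
D(W)=-\frac i\eps\int_0^tU_0(t-s)\,W_s\,U_0(s)\,ds,\qquad W_s=(1-\eps c_s\Delta)e^{\eps c_s\Delta}W .
\end{equation}
The exact group has the same first variation with $W$ in place of $W_s$. We now choose $W$ so that the complex heat flow focuses it.

\emph{Choice of $W$.} Let $c_*=c_{t/2}=(1-it/2)/4$. For $\alpha>0$, put
$$
\zeta=\alpha-i\Im(1/c_*),\qquad W^\zeta(x)=e^{-\zeta x\cdot x/4\eps}.
$$
As $\alpha\to0$, the number $|1+(c_*+\alpha)\zeta|$ tends to $\Re c_*/|c_*|=B^{-2}$. Fix $\alpha$ so that it is at most $B^{-3/2}$.

Define a unit vector $\psi$ by
$$
U_0(t/2)\psi=(4\pi\eps\alpha)^{-d/4}\exp\left(-\frac{|x|^2}{8\eps\alpha}+\frac{id\,x_1}{\sqrt\eps}\right).
$$
Then $|U_0(t/2+r)\psi|^2$ is the heat kernel at time $\eps(\alpha+r^2/16\alpha)$, centred at $rd\sqrt\eps\,e_1$. Set
$$
\omega(r)=c_{t/2+r}+\alpha+\frac{r^2}{16\alpha}+\frac1\zeta .
$$
For $|r|\le t/2$ we have $\Re\omega(r)>0$ and $\omega(r)=\omega(0)+O(r^2)$. Extend $D$ complex-linearly. By \eqref{eq:DW}, the number $i\eps\langle U_0(t)\psi,D(W^\zeta)\psi\rangle$ equals
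$$
\int_{-t/2}^{t/2}(\zeta\omega)^{-d/2}\,e^{-d^2r^2/4\omega}\left[1+c_{t/2+r}\left(\frac d{2\omega}-\frac{d^2r^2}{4\omega^2}\right)\right]dr .
$$
This expression does not depend on $\eps$. Substitute $r=s/d$, so that $(\omega(r)/\omega(0))^{-d/2}=e^{O(s^2/d)}$. By dominated convergence, as $d\to\infty$ the integral is
$$
(\zeta\omega(0))^{-d/2}\left(c_*\sqrt{\pi/\omega(0)}+o(1)\right).
$$
Here $|\zeta\omega(0)|\le B^{-3/2}$. So, for large $d$, the real or the imaginary part $W$ of $W^\zeta$ on $\Rbb^d$ satisfies
$$
\|D(W)\|\ge cB^{3d/4}.
$$
Its entire extension obeys $|W(x)|\le e^{C|\Im x|^2/\eps}$, and hence $\|\nabla^kW\|\le C_k\eps^{-k/2}$ on $\Rbb^d$.

\emph{The nonlinear terms.} Take $V=\theta_0W$ with $\theta_0=B^{-d/2}$. Let $d\ge C\log\eps^{-1}$ with $C$ large. For $0\le\theta\le\theta_0$, Proposition~\ref{prop:var} applies with $M=1$ and with the bound $C\eps^{-3/2}$ on the derivatives of $W$. It gives first $|u|\le CB^d$ and then $\|\partial_\theta^2\UHK(t)\|\le Cd^4\eps^{-5}B^d$. By Taylor's formula,
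$$
\|\UHK(t)-U_0(t)\|\ge cB^{d/4}-Cd^4\eps^{-5}.
$$
Since $U(t)$ and $U_0(t)$ are unitary, we obtain $\|U(t)-\UHK(t)\|\ge B^{d/8}$ after increasing $C$.
\end{proof}

\begin{appendix}
\section{Complex Laplace Integrals in High Dimension}

We prove Lemma~\ref{lem:Laplace}. Write $n=5d$, and let $B_\rho$ be the ball of radius $\rho$ around the origin of $\Rbb^n$.

\emph{Rotation of the contour.} The matrix
$$
N=P^{-1/2}=\frac1\pi\int_0^\infty\lambda^{-1/2}(\lambda+P)^{-1}d\lambda
$$
is symmetric and satisfies $\|N\|\le C$. Each $P(\lambda+P)^{-1}$ has non-negative real part, and so has $PN$. For $N_s=(1-s)\,\id+sN$ and $0\le s\le1$, it follows that
$$
\Re(N_sPN_s)\ge(1-s)^2\Re P+s^2\,\id\ge c\,\id .
$$
Consider the contours
$$
\Gamma_s(\xi)=v_*+N_s\xi+(1-s)(v_0-v_*),\qquad\xi\in B_\rho .
$$
For a sufficiently small $\rho\ge c$, they lie in the inner half of the given ball, and
$$
\Re\phi(\Gamma_s(\xi))\ge c\rho^2-C\rho^3\ge c\rho^2/2\qquad\text{for }|\xi|=\rho .
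$$

By Stokes' theorem, the integrals over $\Gamma_0$ and $\Gamma_1$ differ by an integral over $[0,1]\times\partial B_\rho$. Its Jacobian is at most $C^n$, by Hadamard's inequality. Also $|\partial B_\rho|=n|B_\rho|/\rho$, and
$$
|B_\rho|\,e^{-c\rho^2/4\eps}\le\int_{\Rbb^n}e^{-c|\xi|^2/4\eps}d\xi\le(C\eps)^{n/2}.
$$
After multiplication by $(2\pi\eps)^{-n/2}$, the difference is therefore at most $e^{Cd-c/\eps}\le\sqrt\eps$.

On $\Gamma_1$, put
$$
\chi(\xi)=\phi(v_*+N\xi)-\tfrac12\xi\cdot\xi,\qquad F(\xi)=f(v_*+N\xi)-f(v_*),
$$
and $Y=2\Re(F-\chi/\eps)$. Let $\Ebb$ denote expectation for the Gaussian measure of covariance $\eps\,\id$, conditioned on $B_\rho$. It satisfies $\Ebb|\xi|^2\le n\eps$ and $\Ebb|\xi|^4\le3n^2\eps^2$. Since $|e^{f(v_*)}\det N|=1$, the normalised integral over $\Gamma_1$ has modulus at most
$$
\left(\Ebb|a\circ\Gamma_1|^2\right)^{1/2}\left(\Ebb\,e^Y\right)^{1/2}\le\left(|a(v_*)|+C\sqrt{\eps d}\right)\left(\Ebb\,e^Y\right)^{1/2}.
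$$
It remains to prove $\Ebb\,e^Y\le4$.

\emph{Mean values.} The function $\chi$ and its first two derivatives vanish at $0$. By Lemma~\ref{lem:tensor} and \eqref{eq:trace}, we have on $B_\rho$
\begin{gather*}
\|\nabla^2\chi\|\le C|\xi|,\qquad\|\nabla^2\chi\|_{\rm HS}\le C\sqrt\sigma\,|\xi|,\\
|\Delta\nabla\chi|+|\nabla F|\le C\sqrt{d\sigma},\qquad|\Delta^2\chi|+|\Delta F|\le Cd\sigma,
\end{gather*}
where HS denotes the Hilbert-Schmidt norm.

Let $h$ be a smooth, possibly vector-valued function with $h(0)=0$. The derivative in $r$ of its mean over $\partial B_r$ is $r/n$ times the mean of $\Delta h$ over $B_r$. So the mean of $h$ over $\partial B_r$ is bounded by $\frac{r^2}{2n}\sup|\Delta h|$. If also $\Delta h(0)=0$, a second application bounds it by $\frac{r^4}{8n^2}\sup|\Delta^2h|$. Applying this to $F$, $\nabla\chi$ and $\chi$ gives
$$
|\Ebb F|\le C\eps d\sigma,\qquad|\Ebb\nabla\chi|\le C\eps\sqrt{d\sigma},\qquad|\Ebb\chi|\le C\eps^2d\sigma .
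$$
In particular, $|\Ebb Y|\le C\eps d\sigma$.

\emph{Fluctuations.} A Gaussian measure conditioned on a convex set satisfies the Gaussian logarithmic Sobolev inequality with the same constant \cite{BL}. We use three standard consequences for real Lipschitz functions $h$:
\begin{align}
\Ebb(h-\Ebb h)^2&\le\eps\,\Ebb|\nabla h|^2,\label{eq:Poincare}\\
\mathbb P(|h-\Ebb h|\ge s)&\le2\exp\left(-\frac{s^2}{2\eps\,\mathrm{Lip}(h)^2}\right),\label{eq:Herbst}\\
\Ebb\,e^{h-\Ebb h}&\le\Ebb\,e^{\eps|\nabla h|^2}.\label{eq:BG}
\end{align}
See \cite[Chapter~5]{Le} for the first two and \cite{BG} for the third.

Let $h=|\nabla\chi|$. Applying \eqref{eq:Poincare} to the components of $\nabla\chi$, we find
$$
(\Ebb h)^2\le|\Ebb\nabla\chi|^2+\eps\,\Ebb\|\nabla^2\chi\|_{\rm HS}^2\le C\eps^2d\sigma .
$$
We may assume that $\rho$ was chosen so small that $\mathrm{Lip}(h)\le C\rho\le1/8$. Then \eqref{eq:Herbst} gives $\Ebb\,e^{16(h-\Ebb h)^2/\eps}\le3$. Finally,
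$$
\eps|\nabla Y|^2\le8\eps|\nabla F|^2+\frac{8h^2}\eps\le C\eps d\sigma+\frac{16(h-\Ebb h)^2}{\eps}.
$$
Inequality \eqref{eq:BG}, applied to $Y$, yields $\Ebb\,e^Y\le3e^{C\eps d\sigma}\le4$ for $\eps d\sigma\le c$. \qed
\end{appendix}

\end{document}
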